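\documentclass[12pt,reqno]{amsproc}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dtop}{\delta_{top}}

\begin{document}

\centerline{\Large\bf Topological Free Entropy Dimension of an}
\vspace{0.3cm}
\centerline{\Large\bf Orthogonal Sum: an Elementary Proof}
\vspace{0.8cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract: } We give a short, self-contained proof of
the theorem of Hadwin and Shen on the topological free entropy
dimension of an orthogonal sum of unital C$^*$-algebras, including its
assertion about stability. The proof uses only $2\times2$ block
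matrices and the volume of a ball in a normed space.

\vspace{0.2cm}\noindent{\bf Keywords:} Topological free entropy
dimension, orthogonal sum, Cayley transform

\vspace{0.2cm}\noindent{\bf 2020 Mathematics Subject Classification:}
Primary 46L54, Secondary 46L05

\section{Introduction}

Voiculescu \cite{Voi} defined the topological free entropy dimension
$\dtop$ to measure how many matrix tuples imitate, in operator norm, a
given tuple in a C$^*$-algebra. Its theory was developed in
\cite{HS1}, \cite{HS2}, \cite{HLS} and \cite{LHLS}. The main result of
Hadwin and Shen in \cite{HS2}, their Theorem 4.2, describes its
behavior under orthogonal sums. As in that paper, all algebras are
assumed to have the approximation property. This property and
stability are defined in section 2.

\vspace{0.2cm}
\noindent{\bf Theorem 4.1: }{\it Let $x$ and $y$ be $n$-tuples of
self-adjoint elements in unital C$^*$-algebras $\mathcal A$ and
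$\mathcal B$ such that $z=(x_1\oplus y_1,\ldots,x_n\oplus y_n)$
generates $\mathcal A\oplus\mathcal B$. Put $s=\dtop(x)$ and
$t=\dtop(y)$.
\begin{enumerate}
\item If $\max\{s,t\}\ge1$, then $\dtop(z)=\max\{s,t\}$.
\item If $s,t<1$ and $x,y$ are stable, then
$\dtop(z)=\dfrac{st-1}{s+t-2}$ and $z$ is stable.
\end{enumerate}}
\vspace{0.2cm}

We keep the picture of \cite{HS2}: a microstate of $z$ is close to
$U(A\oplus B)U^*$, where $A$ and $B$ are microstates of $x$ and $y$ of
sizes $a$ and $b$, and the unitary $U$ contributes $2ab$ real
parameters. The hard part of \cite{HS2} is the lower bound, where one
must show that these parameters can be recovered from the microstate.
Remarks 4.1 and 4.2 of that paper locate the difficulty in the fact
that $1\oplus0$ need not be a polynomial in $z$. Hadwin and Shen
overcome it by adjoining better and better polynomial approximations
of $1\oplus0$ (up to a scalar) to the generators. They control the
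errors in the trace norm, by means of covering numbers of low-rank
matrices, eigenvalue inequalities and Haar measure estimates.

Our main point is that a single crude approximation is enough. In the
operator norm its error is \emph{multiplied} by the quantity to be
estimated, and so it can be absorbed. This is inequality
\eqref{gap} below. It replaces Lemmas 4.7--4.10 of \cite{HS2} and the
five sublemmas on which they rest, and it yields one estimate
(Proposition 4.2) that gives both lower bounds and the stability of
$z$. In the upper bound we need neither ultraproducts nor covering
theorems for homogeneous spaces.

The tools have known sources. Inequality \eqref{gap} is the argument
behind the $\sin\Theta$ theorem of Davis and Kahan \cite{DK}; a
trace-norm relative of it is Sublemma 4.3.2 of \cite{HS2}. Cayley
coordinates on Grassmann manifolds appear in \cite{HHT} and
\cite{JHD}. The method of counting subspaces through a Lipschitz
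parametrization is taken from Szarek \cite{Sza}, who uses the
exponential map. Lemma 4.1 is a form of Lemma 4.2 of \cite{HS2} with a
direct proof, and the quadratic function $f$ of section 4 also comes
from \cite{HS2}. No result of these papers is assumed.

Section 2 fixes the definitions. Section 3 constructs the unitaries
that serve for both bounds. Section 4 proves the theorem.

\section{Definitions and preliminaries}

\subsection{Packing numbers}
Let $\Sigma$ be a bounded subset of a finite dimensional normed space.
Denote by $N(\Sigma,\omega)$ the largest cardinality of an
$\omega$-separated subset of $\Sigma$, that is, one whose mutual
distances are all $\ge\omega$. A subset attaining this cardinality is
an $\omega$-net: every point of $\Sigma$ is at distance $<\omega$ from
it. If $\nu(\Sigma,\omega)$ is the least cardinality of an
$\omega$-net in $\Sigma$, then
\begin{equation}\label{packcover}
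\nu(\Sigma,\omega)\le N(\Sigma,\omega)\le\nu(\Sigma,\omega/2).
\end{equation}
If $\Sigma$ is a closed ball of radius $\rho$ in real dimension $d$,
comparison of volumes gives
\begin{equation}\label{volume}
(\rho/\omega)^d\le N(\Sigma,\omega)\le(1+2\rho/\omega)^d.
\end{equation}

\subsection{Norm-microstates}
Matrices carry the operator norm, and the norm of a tuple is the
largest norm of its entries. Direct sums and conjugates of tuples are
taken entrywise. Let $P_1,P_2,\ldots$ list the noncommutative
polynomials in $\xi_1,\ldots,\xi_n$ with coefficients in
$\mathbb Q+i\mathbb Q$. For a self-adjoint $n$-tuple $x$ and a fixed
$R>\|x\|$, let $\Gamma_x(k,r)$ be the set of $n$-tuples $A$ of
self-adjoint $k\times k$ matrices such that
\[
\|A\|\le R\qquad\text{and}\qquad
\bigl|\,\|P_j(A)\|-\|P_j(x)\|\,\bigr|\le 1/r\quad(1\le j\le r).
\]
This set is invariant under unitary conjugation and shrinks as $r$
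grows. For large $r$ the first condition follows from the second, so
the choice of $R$ is immaterial. We write
$N_x(k,r,\omega)=N(\Gamma_x(k,r),\omega)$. The \emph{approximation
property} of $C^*(x)$ says that, for each $r$, the set $\Gamma_x(k,r)$
is nonempty for infinitely many $k$.

On the tuples of norm at most $R$, every polynomial is bounded and
Lipschitz, with constants independent of $k$. To see the latter,
change the factors of each monomial one at a time.

\subsection{Topological free entropy dimension and stability}

\begin{definition}[\cite{Voi}, \cite{HS2}]
The topological free entropy dimension of $x$ is
\[
\dtop(x)=\limsup_{\omega\to0^+}\ \inf_{r}\ \limsup_{k\to\infty}\
\frac{\log N_x(k,r,\omega)}{k^2\log(1/\omega)}.
\]
The tuple $x$ is \emph{stable} if for every $\alpha<\dtop(x)$ there
are $C,\omega_0>0$ and positive integers $r_0,k_0$ such that
\begin{equation}\label{stable}
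N_x(k,r,\omega)\ge C^{k^2}\omega^{-\alpha k^2}
\end{equation}
whenever $0<\omega<\omega_0$, $r>r_0$ and $k$ is a positive multiple
of $k_0$.
\end{definition}

In \cite{HS2} both notions are stated with $\nu$ in place of $N$. By
\eqref{packcover} this affects only the values of $C$ and $\omega_0$.
The approximation property and \eqref{volume} give
$0\le\dtop(x)\le n$.

\section{A lemma on the Cayley transform}

Fix $a,b\ge1$. We write operators on $\mathbb C^a\oplus\mathbb C^b$ as
block matrices, and $W_{21}$ denotes the lower left block of $W$. For
a $b\times a$ complex matrix $T$, put
\[
H_T=\begin{pmatrix}0&-T^*\\T&0\end{pmatrix},\qquad
U_T=(1-H_T)^{-1}(1+H_T)=2(1-H_T)^{-1}-1.
\]
The matrix $H_T$ is skew-adjoint of norm $\|T\|$. Hence
$\|(1\pm H_T)^{-1}\|\le1$ and $U_T$ is unitary. The parameter $T$
ranges over a space of real dimension $2ab$.

\begin{lemma}\label{cayley}
\emph{(i)} $\|U_T-U_S\|\le2\|T-S\|$.

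\emph{(ii)} If $\|S\|,\|T\|\le\frac14$, then
$\|(U_S^*U_T)_{21}\|\ge\|T-S\|$.

\emph{(iii)} Every projection of rank $a$ equals $U_T(1\oplus0)U_T^*$
for some $T$ with $\|T\|\le1$.
\end{lemma}

\begin{proof}
The resolvent identity gives
\[
U_S^*U_T-1=U_S^*(U_T-U_S)=2(1+H_S)^{-1}H_{T-S}(1-H_T)^{-1},
\]
which proves (i). In the situation of (ii), both inverses are
contractions within $\frac14$ of $1$. Thus
$\|U_S^*U_T-1-2H_{T-S}\|\le\|T-S\|$. In particular
$(U_S^*U_T)_{21}$ is within $\|T-S\|$ of $2(T-S)$, which proves (ii).

For (iii), write the projection as $VV^*$, where
$V=\binom{V_1}{V_2}$ is an isometry from $\mathbb C^a$ into
$\mathbb C^a\oplus\mathbb C^b$. By polar decomposition we may multiply
$V$ on the right by a unitary so that $V_1\ge0$. Then
$T=V_2(1+V_1)^{-1}$ is a contraction, and $T^*V_2=1-V_1$ because
$V_2^*V_2=1-V_1^2$. Therefore
\[
(1-H_T)V=\binom{V_1+T^*V_2}{V_2-TV_1}=\binom1T=(1+H_T)\binom10,
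\]
that is, $V=U_T\binom10$.
\end{proof}

\section{Topological free entropy dimension of an orthogonal sum}

Let $x,y,z,s,t$ be as in the introduction, and use one $R>\|z\|$ for
all three tuples. Since $z$ generates $\mathcal A\oplus\mathcal B$,
the elements $P_j(z)=P_j(x)\oplus P_j(y)$ come arbitrarily close to
$1\oplus0$. Put
\[
f(\theta)=s\theta^2+2\theta(1-\theta)+t(1-\theta)^2,\qquad
m=\max_{0\le\theta\le1}f(\theta).
\]

\subsection{Upper bound}

\begin{lemma}\label{split}
For all $\omega>0$ and $r$ there is an $r'$ with the following
property. For every $k$, each $X\in\Gamma_z(k,r')$ is at distance
$<\omega$ from a tuple $U_T(A\oplus B)U_T^*$ with
\[
a,b\ge1,\quad a+b=k,\quad A\in\Gamma_x(a,r),\quad
B\in\Gamma_y(b,r),\quad\|T\|\le1.
\]
\end{lemma}

\begin{proof}
Let $0<\epsilon<1$, and let $P$ range over $1,P_1,\ldots,P_r$. The
constants implied by $O(\epsilon)$ will depend only on $R$ and $r$.
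Choose a self-adjoint polynomial $Q$ from our list with
$\|Q(z)-1\oplus0\|<\epsilon$. Take $r'\ge1/\epsilon$ so large that
$P_1,\ldots,P_{r'}$ include $Q^2-Q$ and all the polynomials
$[Q,\xi_i]$, $QP$ and $(1-Q)P$.

Let $X\in\Gamma_z(k,r')$. Then $\|Q(X)^2-Q(X)\|=O(\epsilon)$, so
rounding the eigenvalues of $Q(X)$ to $0$ or $1$ gives a projection
$E$ with $\|E-Q(X)\|=O(\epsilon)$. The other polynomials now give
$\|[E,X_i]\|=O(\epsilon)$ and
\[
\|EP(X)\|=\|P(x)\|+O(\epsilon),\qquad
\|(1-E)P(X)\|=\|P(y)\|+O(\epsilon).
\]
For small $\epsilon$, the case $P=1$ shows that the ranks $a$ of $E$
and $b$ of $1-E$ are positive.

The tuple $Y=EXE+(1-E)X(1-E)$ commutes with $E$ and satisfies
$\|Y\|\le R$ and $\|X-Y\|=O(\epsilon)$. Write $E=U_T(1\oplus0)U_T^*$
as in Lemma \ref{cayley}(iii). Then $Y=U_T(A\oplus B)U_T^*$ for some
self-adjoint tuples $A,B$ of norm at most $R$. As $P$ is Lipschitz,
\[
\|P(A)\|=\|EP(Y)\|=\|P(x)\|+O(\epsilon),
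\]
and likewise $\|P(B)\|=\|P(y)\|+O(\epsilon)$. It remains to take
$\epsilon$ small enough in terms of $R$, $r$ and $\omega$.
\end{proof}

\begin{proposition}\label{upper}
$\dtop(z)\le m$.
\end{proposition}

\begin{proof}
Let $\eta>0$. By the definition of $s$ and $t$, for each sufficiently
small $\omega\in(0,1)$ there are $r$ and $M$ such that
\[
N_x(a,r,\omega)\le M\omega^{-(s+\eta)a^2},\qquad
N_y(b,r,\omega)\le M\omega^{-(t+\eta)b^2}
\]
for all $a,b\ge1$. (The factor $M$ accounts for finitely many small
sizes.) Apply Lemma \ref{split}, and move $A$, $B$ and $T$ to nearest
points of fixed $\omega$-nets of least cardinality in
$\Gamma_x(a,r)$, in $\Gamma_y(b,r)$ and in the unit ball. By Lemma
\ref{cayley}(i), this moves $U_T(A\oplus B)U_T^*$ by at most
$(1+4R)\omega$. So, by \eqref{volume}, $\Gamma_z(k,r')$ is covered by
at most
\[
\sum_{a+b=k}(3/\omega)^{2ab}N_x(a,r,\omega)N_y(b,r,\omega)
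\le kM^2\,3^{k^2}\omega^{-(m+\eta)k^2}
\]
open balls of radius $(2+4R)\omega$. The same number therefore bounds
$N_z(k,r',(4+8R)\omega)$. Letting $k\to\infty$ and then $\omega\to0$,
we obtain $\dtop(z)\le m+\eta$.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{lower}
There are $c>0$ and $r_1$ such that, for all $r\ge r_1$, $a,b\ge1$ and
$\omega>0$,
\[
N_z(a+b,r,\omega)\ge(c/\omega)^{2ab}\,N_x(a,r,\omega)\,N_y(b,r,\omega).
\]
\end{proposition}

\begin{proof}
Fix one polynomial $Q$ from our list with
$\|Q(z)-1\oplus0\|\le\frac18$, and let $L>0$ be a Lipschitz constant
for $Q$ on the tuples of norm at most $R$. Choose $r_1\ge8$ so that
$Q$ and $1-Q$ are among $P_1,\ldots,P_{r_1}$. For $r\ge r_1$,
$A\in\Gamma_x(a,r)$ and $B\in\Gamma_y(b,r)$, we then have
\[
\|1-Q(A)\|\le\tfrac14,\qquad\|Q(B)\|\le\tfrac14.
\]
Moreover $X=U_T(A\oplus B)U_T^*$ belongs to $\Gamma_z(a+b,r)$, because
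the norm of a direct sum is the larger of the two norms.

Let $X'=U_S(A'\oplus B')U_S^*$ be another such tuple, and suppose that
$\|S\|,\|T\|\le\frac14$. Put $W=U_S^*U_T$. The lower left block of
$U_S^*\bigl(Q(X)-Q(X')\bigr)U_T$ is
\[
W_{21}Q(A)-Q(B')W_{21}=W_{21}-W_{21}(1-Q(A))-Q(B')W_{21}.
\]
Each of the last two terms has norm at most $\frac14\|W_{21}\|$. With
Lemma \ref{cayley}(ii), this gives
\begin{equation}\label{gap}
L\|X-X'\|\ge\|Q(X)-Q(X')\|\ge\tfrac12\|W_{21}\|\ge\tfrac12\|T-S\|.
\end{equation}

Now let $A$ and $B$ run through largest $\omega$-separated subsets of
$\Gamma_x(a,r)$ and $\Gamma_y(b,r)$, and let $T$ run through a largest
$2L\omega$-separated subset of the ball of radius $\frac14$. Distinct
triples give tuples at distance at least $\omega$. Indeed, if
$S\ne T$ this follows from \eqref{gap}, while if $S=T$ then
$\|X-X'\|=\max\{\|A-A'\|,\|B-B'\|\}$. By \eqref{volume} there are at
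least $(8L\omega)^{-2ab}$ choices of $T$, so we may take $c=1/(8L)$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}
\emph{(1)} If $\max\{s,t\}\ge1$, then $\dtop(z)=\max\{s,t\}$.

\emph{(2)} If $s,t<1$ and $x,y$ are stable, then
$\dtop(z)=\dfrac{st-1}{s+t-2}$ and $z$ is stable.
\end{theorem}

\begin{proof}
(1) By symmetry assume $s\ge t$, so that $s\ge1$. Each value
$f(\theta)$ is a convex combination of $s$, $1$ and $t$, so
Proposition \ref{upper} gives $\dtop(z)\le s$. Conversely, given
$r\ge r_1$, fix $b$ with $\Gamma_y(b,r)\ne\emptyset$ and let
$a\to\infty$ in Proposition \ref{lower}. For every $\omega$ we get
\[
\limsup_{k\to\infty}\frac{\log N_z(k,r,\omega)}{k^2}\ge
\limsup_{a\to\infty}\frac{\log N_x(a,r,\omega)}{a^2}.
\]
Hence $\dtop(z)\ge s$.

(2) The function $1-f(\theta)=(1-s)\theta^2+(1-t)(1-\theta)^2$ is
least at $\theta=(1-t)/(2-s-t)\in(0,1)$. Thus
\[
m=1-\frac{(1-s)(1-t)}{2-s-t}=\frac{st-1}{s+t-2}.
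\]
Let $\gamma<m$. Choose integers $0<p<q$ and $\eta>0$ with
$f(p/q)-\eta\ge\gamma$. Apply the stability of $x$ with exponent
$s-\eta$ and that of $y$ with exponent $t-\eta$. We may use the same
$C,\omega_0,r_0,k_0$ for both, and assume $C\le c$, $\omega_0\le1$ and
$r_0\ge r_1$. If $k$ is a positive multiple of $qk_0$, then $a=pk/q$
and $b=k-a$ are positive multiples of $k_0$. So, for
$0<\omega<\omega_0$ and $r>r_0$, Proposition \ref{lower} gives
\begin{equation}\label{final}
N_z(k,r,\omega)\ge
C^{a^2+2ab+b^2}\,\omega^{-(s-\eta)a^2-2ab-(t-\eta)b^2}
\ge C^{k^2}\omega^{-\gamma k^2}.
\end{equation}
Hence $\dtop(z)\ge\gamma$ for every $\gamma<m$, and $\dtop(z)=m$ by
Proposition \ref{upper}. Inequality \eqref{final} now says exactly
that $z$ is stable.
\end{proof}

\begin{remark}
Our definition of stability has the quantifiers of Definition 4.1 in
\cite{HS2}. Read literally, it forces $C^*(x)$ to be finite
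dimensional: the nested nonempty compact sets $\Gamma_x(k_0,r)$ have a
common point, which embeds $C^*(x)$ in $\mathcal M_{k_0}(\mathbb C)$.
Example 4.1 of \cite{HS2} includes infinite dimensional algebras, so a
weaker condition was presumably intended. One may let $k_0$ depend on
$(\omega,r)$, or require \eqref{stable} only for the multiples of
$k_0$ beyond a threshold depending on $(\omega,r)$. We derived
\eqref{final} for each pair $(\omega,r)$ separately, and $a$ and $b$
tend to infinity with $k$. Part (2) therefore holds, with the same
proof, when stability is understood in either of these senses in both
the hypothesis and the conclusion.
\end{remark}

\begin{thebibliography}{9}

\bibitem{DK} C. Davis and W. M. Kahan, \emph{The rotation of
eigenvectors by a perturbation. III}, SIAM J. Numer. Anal. 7 (1970),
1--46.

\bibitem{HLS} D. Hadwin, Q. Li and J. Shen, \emph{Topological free
entropy dimensions in nuclear C$^*$-algebras and in full free products
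of unital C$^*$-algebras}, Canad. J. Math. 63 (2011), 551--590.

\bibitem{HS1} D. Hadwin and J. Shen, \emph{Topological free entropy
dimension in unital C$^*$-algebras}, J. Funct. Anal. 256 (2009),
2027--2068.

\bibitem{HS2} D. Hadwin and J. Shen, \emph{Topological free entropy
dimension in unital C$^*$ algebras II: Orthogonal sum of unital
C$^*$-algebras}, arXiv:0708.0168. (Our references are to the arXiv
text. We have not seen the revised version cited in \cite{LHLS}.)

\bibitem{HHT} U. Helmke, K. H\"uper and J. Trumpf, \emph{Newton's
method on Gra{\ss}mann manifolds}, arXiv:0709.2205.

\bibitem{JHD} M. Jauch, P. D. Hoff and D. B. Dunson, \emph{Random
orthogonal matrices and the Cayley transform}, arXiv:1810.02881.

\bibitem{LHLS} Q. Li, D. Hadwin, W. Li and J. Shen, \emph{MF-traces
and a lower bound for the topological free entropy dimension in unital
C$^*$-algebras}, J. Operator Theory 71 (2014), 15--44.

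\bibitem{Sza} S. J. Szarek, \emph{Metric entropy of homogeneous
spaces}, arXiv:math/9701213.

\bibitem{Voi} D. Voiculescu, \emph{The topological version of free
entropy}, Lett. Math. Phys. 62 (2002), 71--82.

\end{thebibliography}

\end{document}
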